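\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\tw}[1]{\langle #1\rangle}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\title[Exceptional Collections for Invertible Polynomials]
{A Direct Construction of Exceptional Collections for Invertible Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

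\begin{abstract}
Favero, Kaplan and Kelly showed that the maximally graded matrix factorizations
of an invertible polynomial admit a full exceptional collection, and a tilting
object in the Gorenstein case. We give an elementary proof of both statements
without variation of GIT. The exceptional objects are twists of structure
sheaves of coordinate subspaces. The tilting object is obtained from that of a
Fermat polynomial by rounding down exponents.
\end{abstract}

\maketitle

\section{Introduction}

We work over an algebraically closed field $\C$ of characteristic zero. A square
matrix $A=(a_{ij})$ of non-negative integers determines two polynomials
\[
w=\sum_{i=1}^n\prod_{j=1}^n x_j^{a_{ij}},\qquad
w^T=\sum_{i=1}^n\prod_{j=1}^n x_j^{a_{ji}}.
\]
One calls $w$ \textsf{invertible} when $\det A\neq0$, $w$ is homogeneous for some
positive weights, and the origin is its unique critical point. Let $\Gamma_w$ be
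the group of diagonal matrices that multiply $w$ by a scalar, and let
\[
\D(w):=\D[\mathbb{A}^n,\Gamma_w,w]
\]
be the category of $\Gamma_w$-equivariant factorizations of $w$.

Homological mirror symmetry should identify $\D(w)$ with the Fukaya--Seidel
category of $w^T$. This led Takahashi, and Lekili and Ueda
\cite[Conjecture 1.3]{LU}, to conjecture that $\D(w)$ has a tilting object.
Hirano and Ouchi \cite[Conjecture 1.4]{HO} conjectured that it has a full
exceptional collection of length $\mu(w^T)$, the Milnor number of $w^T$.

By the classification of Kreuzer and Skarke \cite{KS}, $w$ is a sum of
polynomials in disjoint sets of variables, each of one of the following types:
\begin{enumerate}
\item Chain type: $x_1^{a_1}x_2+\dots+x_{n-1}^{a_{n-1}}x_n+x_n^{a_n}$, called
Fermat type when $n=1$;
\item Loop type: $x_1^{a_1}x_2+\dots+x_{n-1}^{a_{n-1}}x_n+x_n^{a_n}x_1$, with
$n\geq2$.
\end{enumerate}
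Here we follow the usual convention, also in force in \cite[\S3]{FKK}, that no
monomial of $w$ is a product of two distinct variables, so that $a_i\ge2$.
Exponents equal to $1$ are covered in Remark~\ref{rem:one}.

Tilting objects are known for sums of Fermat monomials (see \cite{FU}), for
$n\le 3$ by Habermann--Smith \cite{HS} and Kravets \cite{Kra}, and for chains by
Hirano--Ouchi \cite{HO}. For chains, Aramaki and Takahashi \cite{AT} found a full
exceptional collection made of twists of a single object. The general result is
due to Favero, Kaplan and Kelly, and the purpose of this paper is to prove it
directly.

\begin{theorem}[{\cite[Theorem 1.1]{FKK}}]\label{thm:main}
Let $w$ be an invertible polynomial. Then $\D(w)$ has a full exceptional
collection of length $\mu(w^T)$. If each weight $r_i$ of $w^T$ divides its degree
$d^T$ (the Gorenstein case), then $\D(w)$ has a tilting object.
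\end{theorem}

The proof in \cite{FKK} is recursive. It passes from a loop to a chain, and from
a chain to a shorter one, by realizing the two polynomials as phases of an
auxiliary model in $n+1$ variables. It then applies the semi-orthogonal
decompositions attached to variation of GIT \cite{BFK19,HL}.

We use neither wall-crossing nor recursion on $n$. For a chain or a loop, we
write down the collection as consecutive twists of one or two coordinate
subspaces. One Koszul complex computes all morphisms (Lemma~\ref{lem:hom}), and
two short exact sequences give fullness (Lemma~\ref{lem:moves}). In the
Gorenstein case, a substitution of monomials in the matrix entries turns
factorizations of $\sum y_i^{d^T/r_i}$ into factorizations of $w$. The Leibniz
rule supplies the homotopy that makes this functor fully faithful
(Lemma~\ref{lem:acyclic}). Apart from the classification, we quote only the
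general facts stated in \S\ref{sec:background}.

\begin{remark}
Several ingredients come from earlier work. For chains, the collection and its
morphisms are those of \cite{AT}. Modules supported on coordinate subspaces also
appear in \cite{HS,Kra}, and the unstable loci in \cite{FKK} are subspaces of the
same alternating shape as ours. The existence of an equivalence with a Fermat
polynomial in the Gorenstein case is a result of \cite{FKK}. Our formula for such
an equivalence is modelled on the rounding of line bundles in Kawamata's toric
McKay correspondence \cite[\S4]{Kaw}. As there, essential surjectivity is deduced
from Serre duality, an idea of Bridgeland \cite{Bri}.
\end{remark}

\section{Background}\label{sec:background}

\subsection{The maximal grading}\label{sec:grading}

Let $S=\C[x_1,\dots,x_n]$ and let $m_1,\dots,m_n$ be the monomials of $w$. The
character group $L$ of $\Gamma_w$ has generators $\deg x_1,\dots,\deg x_n,c$ and
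relations $\deg m_i=c$. Equivariant sheaves on $\mathbb{A}^n$ are $L$-graded
$S$-modules. We write $M\tw{l}$ for the \textsf{twist} $M(-l)$, so that $S\tw{l}$
is generated in degree $l$.

Suppose that $w$ is a chain or a loop. Then $m_i=x_i^{a_i}x_{i+1}$, where
$x_{n+1}=1$ for a chain and the variables are indexed modulo $n$ for a loop. Put
\[
d_i=a_1\cdots a_{i-1}\quad(1\le i\le n+1),\qquad
p=\sum_{i\text{ odd}}(a_i-1)d_i,\qquad q=\sum_{i\text{ even}}(a_i-1)d_i,
\]
where the sums run over $1\le i\le n$. Since $(a_i-1)d_i=d_{i+1}-d_i$, we have
$p+q+1=d_{n+1}$.

Modulo $c$ the relations read $\deg x_{i+1}=-a_i\deg x_i$. Hence
$L/\Z c\cong\Z/N$, where
\[
N=\begin{cases}
p+q+1&\text{for a chain,}\\
p+q+1-(-1)^n&\text{for a loop.}
\end{cases}
\]
We call the class of a degree in $\Z/N$ its \textsf{charge}. The charge of $x_i$
is
\[
\nu_i=(-1)^{i-1}d_i\qquad(1\le i\le n).
\]
We set $\nu_{n+1}=0$ for a chain and $\nu_{n+1}=\nu_1$ for a loop. For an integer
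$l$, the symbol $\tw{l}$ means $\tw{l\deg x_1}$.

\subsection{Exceptional Collections and Tilting}

In a $\C$-linear triangulated category, write
$\Hom^*(X,Y)=\bigoplus_r\Hom(X,Y[r])$. A sequence $(X_1,\dots,X_\ell)$ is an
\textsf{exceptional collection} if $\Hom^*(X_i,X_i)=\C$ and $\Hom^*(X_j,X_i)=0$
for $j>i$. It is \textsf{full} if no proper thick subcategory contains it, and
\textsf{strong} if every $\Hom^*(X_i,X_j)$ lies in degree $0$. The direct sum of
a full strong exceptional collection is a \textsf{tilting object}: it generates,
it has no self-extensions of non-zero degree, and its endomorphism algebra, being
triangular, has finite global dimension.

When all $\Hom^*$ are finite-dimensional, the triangulated subcategory $\I$
generated by an exceptional collection is admissible \cite{Bon}. In particular it
is thick, and every object is an extension of an object of $\I^\perp$ by an
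object of $\I$. The rank of $K_0(\I)$ is the length of the collection.

\subsection{Factorization categories}

A \textsf{factorization} of $w$ is a sequence of finitely generated $L$-graded
$S$-modules and maps $\partial\colon X^r\to X^{r+1}$ that is periodic, with
$X^{r+2}=X^r\tw{-c}$, and satisfies $\partial^2=w$. It is a \textsf{matrix
factorization} if the $X^r$ are free. A module killed by $w$ is a factorization
with $X^1=0$. The category $\D(w)$ is the absolute derived category of
factorizations. In it $[2]=\tw{-c}$, so up to shift $X\tw{l}$ depends only on $l$
modulo $c$.

We use three standard facts. See \cite[\S3]{BFK14} for the first two, and
\cite{FK} or \cite[\S2.2]{AT} for the third.
\begin{enumerate}[label=(F\arabic*)]
\item Short exact sequences give exact triangles. Every object is isomorphic to a
matrix factorization. If $X$ is a matrix factorization, then $\Hom^*(X,Y)$ is the
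cohomology of the Hom complex.
\item If $w=\sum f_jg_j$ for a homogeneous regular sequence $(f_j)$, then
$S/(f_1,\dots,f_s)$ is isomorphic to the Koszul factorization
$\bigotimes_j(f_j,g_j)$. In particular it is zero in $\D(w)$ if $w$ is one of the
$f_j$, because $(w,1)$ is contractible.
\item (Serre duality) The space $\Hom^*(X,Y)$ is finite-dimensional and is dual
to $\Hom^*(Y,X\tw{\sum_i\deg x_i})$.
\end{enumerate}

The next two lemmas are also well known (compare \cite{Dyc}), but their proofs
are short.

\begin{lemma}\label{lem:gen}
The twists of $\C=S/(x_1,\dots,x_n)$ generate $\D(w)$ as a thick subcategory.
\end{lemma}

\begin{proof}
Let $X$ be a matrix factorization. Differentiating $\partial^2=w$ shows that the
partial derivatives of $w$ act null-homotopically on $X$. Hence so do all $x_i^M$
for large $M$. The cone of a zero map splits, so taking successive cones shows
that $X$ is a direct summand of $X/(x_1^M,\dots,x_n^M)X$ in $\D(w)$. Filter this
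quotient by powers of $(x_1,\dots,x_n)$. The finitely many subquotients are
periodic complexes of graded vector spaces, hence sums of shifts of twists of
$\C$.
\end{proof}

\begin{lemma}\label{lem:TS}
Let $w'$ and $w''$ be invertible polynomials in disjoint variables. If $\D(w')$
and $\D(w'')$ have full exceptional collections of lengths $\ell'$ and $\ell''$,
then $\D(w'+w'')$ has one of length $\ell'\ell''$. It is strong if the given ones
are.
\end{lemma}

\begin{proof}
The grading group of $w'+w''$ is $(L'\oplus L'')/\Z(c'-c'')$. So the Hom complex
between two external tensor products of matrix factorizations is the tensor
product of the Hom complexes of the factors. By the K\"unneth formula, the
products of members of the two collections form an exceptional collection in the
lexicographic order, which is strong if both collections are. They generate all
$\C\tw{l'}\boxtimes\C\tw{l''}\cong\C\tw{l'+l''}$, and Lemma~\ref{lem:gen}
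applies.
\end{proof}

\subsection{Milnor Numbers}

Put $b_i=d^T/r_i\in\mathbb{Q}$. The formula of Milnor and Orlik \cite{MO} states
that
\begin{equation}\label{eq:MO}
\mu(w^T)=\prod_{i=1}^n(b_i-1).
\end{equation}
For a chain or a loop, homogeneity of $w^T$ means that
\begin{equation}\label{eq:b}
\frac{a_i}{b_i}+\frac1{b_{i-1}}=1\qquad(1\le i\le n),
\end{equation}
where $1/b_0=0$ for a chain and $b_0=b_n$ for a loop.

\begin{lemma}\label{lem:mu}
For a loop, $\mu(w^T)=p+q+1$. For a chain, $\mu(w^T)$ equals $p$ if $n$ is odd
and $q+1$ if $n$ is even.
\end{lemma}

\begin{proof}
By \eqref{eq:b}, $b_{i-1}-1=a_ib_{i-1}/b_i$. For a loop, \eqref{eq:MO} therefore
telescopes to $d_{n+1}$. For a chain $b_1=a_1$, so the partial products
$\mu_k=\prod_{i\le k}(b_i-1)$ satisfy $\mu_k+\mu_{k-1}=\mu_{k-1}b_k=d_{k+1}$.
Thus $\mu(w^T)=d_{n+1}-d_n+\dots+(-1)^nd_1$.
\end{proof}

\section{Existence of Exceptional Collections}

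In \S\S\ref{sec:warmup}--\ref{sec:gor}, $w$ is a chain or a loop.

\subsection{Warm-up: Coordinate Subspaces and Fermat Polynomials}\label{sec:warmup}

For $I\subseteq\{1,\dots,n\}$ put
\[
P_I=S/(x_j: j\notin I)=\C[x_i:i\in I].
\]
Call $I$ \textsf{sparse} if $w$ kills $P_I$, so that $P_I$ is an object of
$\D(w)$. This means that $I$ contains no two consecutive indices and, for a
chain, that $n\notin I$. Let $\theta_j$ be an odd variable of degree $-\deg x_j$.

\begin{lemma}\label{lem:hom}
For sparse $I$ and $J$, the space $\Hom^*(P_I\tw{l},P_J\tw{l'})$ is isomorphic to
the part of charge $l-l'$ in
\[
\Big(\prod_{j\in J\setminus I}\theta_j\Big)\cdot
\bigotimes_{i\in I\cap J}\C[x_i]/(x_i^{a_i})\ \otimes\
\Lambda[\theta_j: j\notin I\cup J,\ j-1\notin I\cap J].
\]
\end{lemma}

\begin{proof}
Write $w=\sum_{j\notin I}x_jg_j$, where $g_j=m_j/x_j+x_{j-1}^{a_{j-1}}$ if
$j-1\in I$, and $g_j=m_j/x_j$ otherwise. By (F1) and (F2), we want the cohomology
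in charge $l-l'$ of $P_J\otimes\Lambda[\theta_j:j\notin I]$ with differential
$\sum_{j\notin I}(x_j\theta_j\pm g_j\,\partial/\partial\theta_j)$. As $a_j\ge2$,
the monomial $m_j/x_j$ involves the same variables as $m_j$, so it vanishes in
$P_J$. The differential is therefore
\[
\sum_{j\in J\setminus I}x_j\theta_j\ \pm\sum_{i\in I\cap J}x_i^{a_i}\,
\frac{\partial}{\partial\theta_{i+1}}.
\]
No two terms share a variable. So the complex is a tensor product of injective
maps $x_j\colon\C[x_j]\to\C[x_j]\theta_j$ and
$x_i^{a_i}\colon\C[x_i]\theta_{i+1}\to\C[x_i]$ with the exterior algebra on the
remaining $\theta_j$.
\end{proof}

Fullness will come from two operations on sparse sets.

\begin{lemma}\label{lem:moves}
Let $i\notin I$.
\begin{enumerate}[label=(\alph*)]
\item \textup{(Inserting $i$.)} If $I\cup\{i\}$ is sparse, then $P_I$ is the cone
of the morphism $x_i\colon P_{I\cup\{i\}}\tw{\deg x_i}\to P_{I\cup\{i\}}$.
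\item \textup{(Sliding $i$.)} Suppose that $i+1\notin I$ and that $m_i$ is the
only monomial of $w$ in the variables indexed by $I\cup\{i,i+1\}$. Then
$P_{I\cup\{i\}}$ is an iterated extension of shifts of the objects
\[
P_{I\cup\{i+1\}}\tw{\nu_{i+1}+j\nu_i},\qquad 0\le j<a_i,
\]
each used once. When $w$ is a chain and $i=n$, this holds with $P_{I\cup\{n\}}$
read as $0$ and $P_{I\cup\{n+1\}}$ read as $P_I$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is immediate from (F1). For (b), let $R=P_{I\cup\{i,i+1\}}$ (for a chain
and $i=n$, the polynomial ring on the variables indexed by $I\cup\{n\}$).
Consider the exact sequence
\[
0\to R/(x_i^{a_i})\tw{\deg x_{i+1}}\xrightarrow{\ x_{i+1}\ }R/(m_i)
\to R/(x_{i+1})\to0.
\]
The middle term is $R/(w)$, which is zero in $\D(w)$ by (F2). The right term is
$P_{I\cup\{i\}}$. Filtering the left term by powers of $x_i$ gives the stated
factors.
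\end{proof}

To keep track of these operations, write
\[
X\rightsquigarrow Y\tw{s,\dots,t}
\]
if $X$ is an iterated extension of shifts of objects $Y\tw{j}$ with integers
$s\le j\le t$, in which the index $j=t$ is used exactly once. When such relations
are composed, the intervals add. Inserting $i$ contributes the interval between
$0$ and $\nu_i$. Sliding $i$ contributes
\[
\nu_{i+1}+[0,(a_i-1)d_i]\quad(i\text{ odd}),\qquad
\nu_{i+1}+[-(a_i-1)d_i,0]\quad(i\text{ even}).
\]
We use these relations in the following way.
\begin{itemize}
\item[$(*)$] If $X\rightsquigarrow Y\tw{s,\dots,t}$, then a thick subcategory
that contains $X\tw{l}$ and $Y\tw{l+j}$ for $s\le j<t$ also contains $Y\tw{l+t}$.
\end{itemize}
A thick subcategory that contains $N$ consecutive twists of one $P_I$ is all of
$\D(w)$. Indeed, it contains all twists of $P_I$, hence all twists of
$P_\emptyset=\C$ by Lemma~\ref{lem:moves}(a), and Lemma~\ref{lem:gen} applies.

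\begin{example}\label{ex:fermat}
Let $w=x_1^b$, so that $N=b$. By Lemma~\ref{lem:hom}, the morphisms among
$\C\tw0,\dots,\C\tw{b-2}$ are spanned by the identities and the maps
$\theta_1\colon\C\tw{l}\to\C\tw{l+1}[1]$. Sliding $1$ gives
$0\rightsquigarrow\C\tw{0,\dots,b-1}$, so these objects generate $\C\tw{b-1}$.
Thus $(\C\tw{l}[l])_{0\le l\le b-2}$ is a full strong exceptional collection.
\end{example}

\subsection{Exceptional Collections for Loop Polynomials}

Let $w$ be a loop and put $e=\sum_{i\text{ even}}\nu_i$. Define
\[
E=P_{\{i\,:\,i\text{ even}\}}\tw{e},\qquad O=P_{\{i+1\,:\,i\text{ even}\}},\qquad
E_l=E\tw{l},\qquad O_l=O\tw{l}.
\]
Thus $O=\C[x_3,x_5,\dots,x_n]$ for odd $n$, and $O=\C[x_1,x_3,\dots,x_{n-1}]$ for
even $n$. Note that
\begin{equation}\label{eq:e}
\sum_{i\text{ even}}\nu_{i+1}\equiv\sum_{i\text{ even}}a_id_i= q-e\pmod N,
\end{equation}
with equality when $n$ is odd.

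\begin{theorem}\label{thm:loop}
If $n$ is odd, then
\begin{equation}\label{eq:loop}
(O_{q-1},\dots,O_1,O_0,E_0,E_1,\dots,E_p)
\end{equation}
is a full exceptional collection in $\D(w)$. If $n$ is even, it becomes one when
the $E_l$ with $l\equiv-1\pmod{a_1}$ are moved, keeping their order, to just
before $O_0$. The length is $\mu(w^T)$.
\end{theorem}

\begin{proof}
The length is correct by Lemma~\ref{lem:mu}. Let $\eps=1$ for odd $n$ and
$\eps=0$ for even $n$, so that $N=p+q+2\eps$.

\emph{Morphisms.} The exterior algebra in Lemma~\ref{lem:hom} is trivial for even
$n$. For odd $n$ it has one generator. This is $\theta_2$, of charge $a_1$, when
both objects are twists of $O$, and $\theta_1$, of charge $-1$, otherwise. Adding
up charges and using \eqref{eq:e}, we find that non-zero morphisms require the
following conditions modulo $N$:
\[
\begin{array}{ll@{\qquad\quad}ll}
E_l\to E_{l'}:& l'-l\in[0,q+\eps], & O_l\to E_{l'}:& l'-l\in[0,\eps],\\[2pt]
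O_l\to O_{l'}:& l-l'\in[0,p+\eps], & E_l\to O_{l'}:& l'-l\in[q,q+\eps].
\end{array}
\]
In the left column only the basis element $1$ gives the value $0$, and
$p+\eps,q+\eps<N$. So all the objects are exceptional.

Now look for a morphism that goes backwards in \eqref{eq:loop}.
\begin{itemize}
\item From $O_l$ to $O_{l'}$, it needs $l'-l\ge q+\eps$, which is impossible.
\item From $E_l$ to $E_{l'}$, it needs $l-l'\ge p+\eps$.
\item From $E_l$ to $O_{l'}$, it needs $l+q+\eps\ge l'+N$, that is, again
$l-l'\ge p+\eps$.
\end{itemize}
So there is none for odd $n$. For even $n$ the only possibilities are
$E_p\to E_0$ and $E_p\to O_0$. Since $p\equiv-1\not\equiv0\pmod{a_1}$, the
reordering makes both of them go forwards. It creates no new backward morphism,
for two reasons. Among the $E_l$, the object $O_0$ maps only to $E_0$. And for
$l<l'$, a morphism $E_l\to E_{l'}$ forces $a_1\mid l'-l$, because $a_1\mid d_i$
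for all even $i$.

\emph{Fullness for odd $n$.} Let $\T$ be the thick subcategory generated by
\eqref{eq:loop}. Starting from $E$, slide $n-1,n-3,\dots,2$ in this order.
Starting from $O$, slide $n,n-2,\dots,3,1$ in this order; the first of these
steps replaces $n$ by $1$. We obtain
\[
E\rightsquigarrow O\tw{0,\dots,q},\qquad O\rightsquigarrow E\tw{1,\dots,p+1}.
\]
Applying $(*)$ to the first relation for $l=0,\dots,p$ puts $O_q,\dots,O_{p+q}$
in $\T$. The second relation puts $O_{-1}$ in $\T$. So $\T$ contains $N$
consecutive twists of $O$.

\emph{Fullness for even $n$.} The module $Q=P_{\{3,5,\dots,n-1\}}$ is the cone of
$x_1\colon O_1\to O_0$. Hence $Q\tw{l}\in\T$ for $0\le l\le q-2$. Starting from
$Q$, slide $n-1,n-3,\dots,3$ and then insert $2$. The intervals add up to
\[
(e+a_1)+[0,p-a_1+1]+[-a_1,0]=e+[0,p+1],
\]
so $Q\rightsquigarrow E\tw{0,\dots,p+1}$. Applying $(*)$ for $l=0,\dots,q-2$ puts
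$E_{p+1},\dots,E_{p+q-1}$ in $\T$. So $\T$ contains $N$ consecutive twists of
$E$.
\end{proof}

\subsection{Exceptional Collections for Chain Polynomials}

The same two lemmas recover the collection of Aramaki and Takahashi \cite{AT}.

\begin{theorem}\label{thm:chain}
Let $w$ be a chain and let $P=P_{\{n-1,n-3,\dots\}}$. Then
\[
(P\tw0,\dots,P\tw{p-1})\quad(n\text{ odd}),\qquad
(P\tw{q},\dots,P\tw0)\quad(n\text{ even})
\]
is a full exceptional collection in $\D(w)$, of length $\mu=\mu(w^T)$.
\end{theorem}

\begin{proof}
The length is correct by Lemma~\ref{lem:mu}. By Lemma~\ref{lem:hom}, a basis
element other than $1$ gives a morphism $P\tw{l}\to P\tw{l'}$ only if, modulo
$N=p+q+1$,
\[
l'-l\in[1,q+1]\quad(n\text{ odd}),\qquad l-l'\in[1,p]\quad(n\text{ even}).
\]
In both cases the interval is $[1,N-\mu]$, so the collection is exceptional.

Starting from $P_{\{n,n-2,\dots\}}$, read as $0$, slide $n,n-2,\dots$ in this
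order, and then insert $1$ if $n$ is even. This gives
$0\rightsquigarrow P\tw{s,\dots,s+\mu}$ for some $s$. By $(*)$, any $\mu$
consecutive twists of $P$ generate the next one, so the collection is full.
\end{proof}

\subsection{The Gorenstein Case}\label{sec:gor}

Assume now that all the $b_i=d^T/r_i$ are integers, and put
\[
v=y_1^{b_1}+\dots+y_n^{b_n}\in S'=\C[y_1,\dots,y_n].
\]
We construct an equivalence $\Phi\colon\D(v)\to\D(w)$. Define
$\phi\colon\Z^n\to\Z^n$ by
\[
\phi_i(u)=\Big\lfloor\frac{a_iu_i}{b_i}+\frac{u_{i-1}+\delta_i}{b_{i-1}}\Big\rfloor .
\]
Here all $\delta_i$ are $0$, except that $\delta_1=1-n/2$ for a loop with $n$
even. For a chain, $\phi_1(u)=u_1$. Each $\phi_i$ is a non-decreasing function of
$u_{i-1}$ and $u_i$. With $\mathbf{e}_i$ the standard basis and
$\one=(1,\dots,1)$, we have
\begin{equation}\label{eq:phi}
x^{\phi(u+b_i\mathbf{e}_i)}=m_i\,x^{\phi(u)},\qquad \phi(u+\one)=\phi(u)+\one,
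\end{equation}
the second identity by \eqref{eq:b}.

The grading group of $v$, like that of $w$, is the quotient of $\Z^n$ by the
differences of the exponent vectors of its monomials. So by \eqref{eq:phi},
$\phi$ induces a map of sets between the two grading groups, which commutes with
adding $c$. Put $\Phi(S'\tw{l})=S\tw{\phi(l)}$. A Laurent monomial
$S'\tw{l}\dashrightarrow S'\tw{l'}$, that is, one of degree $l-l'$, has the form
$y^{u-u'}$ for lifts $u,u'\in\Z^n$ of $l,l'$. Put
\[
\Phi(y^{u-u'})=x^{\phi(u)-\phi(u')}.
\]
By \eqref{eq:phi} this rule is independent of the lifts and sends $y_i^{b_i}$ to
$m_i$. It respects composition. It sends ordinary monomials to ordinary
monomials, as $\phi$ is monotone. Applied linearly to matrix entries, it
therefore defines a dg functor on matrix factorizations, and so an exact functor
$\Phi\colon\D(v)\to\D(w)$.

For fixed $l$ and $l'$, the rule is a bijection from the Laurent monomials of
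degree $l-l'$ to those of degree $\phi(l)-\phi(l')$. Indeed, it is a map of
torsors under $\{k\in\Z^n:\sum k_i=0\}$, which acts on one side by
$\prod y_i^{b_ik_i}$ and on the other by $\prod m_i^{k_i}$.

Fix matrix factorizations $X,X'$ of $v$ with homogeneous bases. The bijection
identifies the Hom complexes of $(X,X')$ and of $(\Phi X,\Phi X')$ once all
variables are inverted. Call the resulting complex $H$. It has a basis of
matrices with a single Laurent monomial entry. Each basis element has a
$y$-exponent $\beta=u-u'$ and an $x$-exponent $\alpha=\phi(u)-\phi(u')$.
Monotonicity and the second identity in \eqref{eq:phi} give
\begin{equation}\label{eq:signs}
\beta_{i-1},\beta_i\ge0\ \Longrightarrow\ \alpha_i\ge0,\qquad\qquad
\beta_{i-1},\beta_i<0\ \Longrightarrow\ \alpha_i<0 .
\end{equation}
For a chain, the case $i=1$ is replaced by $\alpha_1=\beta_1$.

The differential of $H$ decreases no exponent. Hence any list $\Sigma$ of
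conditions of the forms $\alpha_i\ge0$, $\alpha_i<0$, $\beta_i\ge0$, $\beta_i<0$
defines a subquotient complex $H(\Sigma)$. It is spanned by the basis elements
that satisfy $\Sigma$, and depends only on this set of basis elements. The map
induced by $\Phi$ on Hom complexes is the inclusion
\[
H(\beta\ge0)\subseteq H(\alpha\ge0).
\]

\begin{lemma}\label{lem:acyclic}
Let $1\le i\le n$, with $i<n$ for a chain. If $\Sigma$ contains the condition
$\beta_{i+1}<0$ and no condition on $\alpha_i$ or $\beta_i$, then $H(\Sigma)$ is
acyclic.
\end{lemma}

\begin{proof}
Let $\partial'$ be the differential of $\Phi X'$, and let $\xi$ be the derivation
$x_{i+1}\,\partial/\partial x_{i+1}$. Let $h\colon H\to H$ be composition with
the matrix $m_i^{-1}\xi(\partial')$. Multiplication by $m_i^{-1}$ decreases only
$\beta_i$, $\alpha_i$ and $\alpha_{i+1}$, and it decreases $\alpha_{i+1}$ by
exactly $1$. Since $x_{i+1}$ divides $\xi(\partial')$, the operator $h$ decreases
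no exponent other than $\alpha_i$ and $\beta_i$. So it acts on $H(\Sigma)$.

Applying $\xi$ to $(\partial')^2=w$ gives
\[
dh+hd=m_i^{-1}\xi(w)=1+a_{i+1}\,m_{i+1}/m_i .
\]
The last term increases $\beta_{i+1}$, so it is locally nilpotent on $H(\Sigma)$.
Thus an automorphism of $H(\Sigma)$ is null-homotopic.
\end{proof}

\begin{proposition}\label{prop:ff}
The functor $\Phi$ is fully faithful.
\end{proposition}

\begin{proof}
Filter $H(\alpha\ge0)/H(\beta\ge0)$ by the number of negative $\beta_j$. The
graded pieces are direct sums of the complexes
\[
H_J=H(\alpha\ge0;\ \ \beta_j<0\text{ for }j\in J;\ \ \beta_j\ge0\text{ for }j\notin J),
\qquad J\neq\emptyset.
\]
It suffices to show that each $H_J$ is acyclic. By \eqref{eq:signs}, $H_J=0$ if
$J$ contains two consecutive indices, or if $w$ is a chain and $1\in J$. Assume
that neither happens.

Suppose that $i+1\in J$ and $i-1\notin J$ for some $i$. By \eqref{eq:signs}, the
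conditions $\alpha_{i+1}\ge0>\beta_{i+1}$ imply $\beta_i\ge0$, and then
$\alpha_i\ge0$ follows as well. So the conditions on $\alpha_i$ and $\beta_i$ can
be dropped, and $H_J$ is acyclic by Lemma~\ref{lem:acyclic}.

For a chain, such an $i$ is given by $i+1=\min J$. For a loop, it exists unless
$J$ is stable under $j\mapsto j-2$. The only case left is thus a loop with $n$
even, where $J$ consists of all odd or all even indices.

In this case the conditions $\beta_i\ge0$ for $i\notin J$ can be dropped as
before. If we also omit the condition on $\alpha_i$ for one $i\notin J$, the
complex becomes acyclic by Lemma~\ref{lem:acyclic}. So, by the long exact
sequence, replacing $\alpha_i\ge0$ with $\alpha_i<0$ only shifts the cohomology.
Doing this for each $i\notin J$ in turn, we arrive at
\[
H(\alpha_j\ge0>\beta_j\text{ for }j\in J;\ \ \alpha_i<0\text{ for }i\notin J).
\]
We claim that this complex is zero.

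By \eqref{eq:b}, $b_i(b_{i-1}-1)=a_ib_{i-1}$, so $b_{i-1}\mid b_i$. Going around
the loop, all $b_i$ equal one integer $b\ge2$, and all $a_i$ equal $a=b-1$.
Suppose that a basis element, with lifts $u,u'$, satisfies the conditions. Let
$\rho_i\in[0,a]$ be the remainder of $au'_i+u'_{i-1}+\delta_i$ modulo $b$. Then
\[
\alpha_i=\lfloor(a\beta_i+\beta_{i-1}+\rho_i)/b\rfloor,\qquad
\sum_i\rho_i\equiv\sum_i\delta_i=1-n/2\pmod b .
\]
Put $\gamma_j=-1-\beta_j$ for $j\in J$ and $\gamma_i=\beta_i$ for $i\notin J$.
All these numbers are non-negative, and the conditions on $\alpha$ read
\[
\gamma_{j-1}\ge a\gamma_j+(a-\rho_j)\quad(j\in J),\qquad
\gamma_{i-1}\ge a\gamma_i+\rho_i\quad(i\notin J).
\]
Adding these $n$ inequalities forces $\rho_j=a$ for $j\in J$ and $\rho_i=0$ for
$i\notin J$. Hence $\sum_i\rho_i=an/2\equiv-n/2\pmod b$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:gor}
The functor $\Phi\colon\D(v)\to\D(w)$ is an equivalence. In particular, $\D(w)$
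has a full strong exceptional collection.
\end{theorem}

\begin{proof}
By Example~\ref{ex:fermat}, Lemma~\ref{lem:TS} and \eqref{eq:MO}, the category
$\D(v)$ has a full strong exceptional collection of length
$\prod(b_i-1)=\mu(w^T)$. By Proposition~\ref{prop:ff}, the essential image $\I$
of $\Phi$ is therefore admissible, and $K_0(\I)$ has rank $\mu(w^T)$.

By \eqref{eq:phi}, $\I$ is stable under twisting by $\pm\sum\deg x_i$. So (F3)
shows that its left and right orthogonals coincide, and $\D(w)=\I\oplus\I^\perp$.
Each of the $\mu(w^T)$ exceptional objects of Theorem~\ref{thm:loop} or
\ref{thm:chain} is indecomposable, so it lies in one of the two summands. Those
in $\I$ form a full exceptional collection of $\I$. Comparing with the rank of
$K_0(\I)$, we see that all of them lie in $\I$. Hence $\I=\D(w)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
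Write $w$ as a sum of chains and loops in disjoint variables. Each $b_i$ is
determined by the summand that contains $x_i$. So the divisibility hypothesis
passes to the summands, and $\mu(w^T)$ is multiplicative by \eqref{eq:MO}. By
Lemma~\ref{lem:TS}, we may therefore assume that $w$ is a chain or a loop.
Theorems~\ref{thm:loop} and \ref{thm:chain} give a full exceptional collection of
length $\mu(w^T)$. In the Gorenstein case, Theorem~\ref{thm:gor} gives a full
strong exceptional collection, and hence a tilting object.
\end{proof}

\begin{remark}\label{rem:one}
The proof also covers chains and loops in which some $a_i$ equal $1$, provided
that $w$ and $w^T$ are both invertible, as in \cite{HO}. Two points need
checking.

First, the differential in Lemma~\ref{lem:hom} may have the extra terms
$(m_j/x_j)\,\partial/\partial\theta_j$ for $j\notin I$. As $\det A\ne0$, we can
give the variables rational weights for which $m_j$ has weight $0$ if $j\in I$
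and weight $1$ otherwise. Give $\theta_j$ the weight opposite to that of $x_j$.
The extra terms raise the weight and the others preserve it. Filtering by weight
shows that the lemma remains true as an upper bound. This is all that we used,
apart from $P_I\neq0$ in $\D(w)$, which holds because the Koszul factorization of
$P_I$ has no constant terms.

Second, we used that $p>0$ for a chain with $n$ odd. This still holds, since
$a_n\ge2$ when the origin is a critical point. For a loop with $n$ even we used
that $p,q>0$ and $a_1\ge2$. If $\omega_i>0$ are the weights of $w$, homogeneity
gives
\[
\sum_{i\text{ odd}}(a_i-1)\omega_i=\sum_{i\text{ even}}(a_i-1)\omega_i .
\]
Not all $a_i$ equal $1$, because $\det A\neq0$. So both sides are positive. After
rotating the loop, $a_1\ge2$ and $p,q>0$.
\end{remark}

\end{document}
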